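\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\tS}{\tilde\Sigma}
\numberwithin{equation}{section}

\begin{document}

\title{The Lefschetz inequalities and the Betti numbers of symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed symplectic manifolds of any dimension $2n\geq 8$ with control of all Betti numbers, including the middle one. Apart from mild lower bounds, every sequence satisfying Poincar\'e duality and $\chi=0$ occurs exactly. Every sequence with $b_1=0$ and $(-1)^n\chi\geq0$ occurs asymptotically. After a blow-up, it follows that no nontrivial linear inequality relates $b_2$, $b_3$ and $b_4$ on symplectic $8$-manifolds.
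\end{abstract}

\maketitle

\section*{Introduction}

Thurston \cite{Th76} conjectured that a closed almost complex $2n$-manifold is symplectic as soon as it has a class $a\in H^2$ with $a^n\neq0$. This is false for $n=2$ and open for $n\geq3$. If it is true, symplectic manifolds retain no trace of the following consequence of the Lefschetz property.

\vskip6pt\noindent
{\bf Lefschetz inequalities.} $b_{j-2}\leq b_j$ for $2\leq j\leq n$.
\vskip6pt

For projective manifolds these are the only universal inequalities between Betti numbers (Schreieder \cite{Sc15}). The Lefschetz property itself fails for many symplectic manifolds, such as those of Thurston, McDuff \cite{McD84} and Gompf \cite{Go95}, and Cavalcanti \cite{Ca07} showed that a blow-up may restore it. The inequalities have been harder to break. Milivojevi\'c \cite[\S4]{Mi20}, recalling a question of Cho, observed that they seemed to hold in all known examples, and that a proof of them would refute Thurston's conjecture. A much weaker inequality, such as a linear bound for $b_2$ in terms of $b_1,b_3,\dots,b_n$, would refute it too.

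To exclude such inequalities one has to control all Betti numbers at once, and the difficulty is in the middle degree. A Donaldson hypersurface \cite{Do96} inherits the low degree topology of its ambient manifold, but it also acquires a very large vanishing homology. In this paper we show how to remove that homology. Our first result is exact.

\vskip6pt\noindent
{\bf Theorem A.} {\it Let $n\geq4$ and let $b_0,\dots,b_{2n}$ be nonnegative integers with $b_0=1$, $b_j=b_{2n-j}$ and $\sum(-1)^jb_j=0$. Suppose that $b_j\geq3$ for $2\leq j\leq n$ and that $b_3\geq b_1+2$. Then the $b_j$ are the Betti numbers of a closed symplectic $2n$-manifold.}
\vskip6pt

The second result allows nonzero Euler characteristic. Let $\mathcal B_n\subset\R^n$ be the closure of the set of positive multiples of the vectors $(b_1(X),\dots,b_n(X))$, where $X$ runs over closed connected symplectic $2n$-manifolds. For $c\in\R^n$ put $\chi(c)=(-1)^nc_n+2\sum_{j<n}(-1)^jc_j$.

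\vskip6pt\noindent
{\bf Theorem B.} {\it For $n\geq4$, the cone $\mathcal B_n$ contains every nonnegative vector $c$ with $c_1=0$ and $(-1)^n\chi(c)\geq0$. The cone $\mathcal B_4$ contains every nonnegative vector with $c_1=0$.}
\vskip6pt

For instance, if $n$ is even then $b_2$ can exceed $b_1+b_3+b_4+\dots+b_n$ by any factor. These theorems do not settle Thurston's conjecture. They do not produce simply connected manifolds, and they leave open the case of dominant $b_1$ and, for $n\geq5$, the general case with $(-1)^n\chi<0$.

Our raw material comes from the conical symplectic forms of Eliashberg and Murphy \cite{EM23} and from Donaldson's theory. We modify it by regluing along hypersurfaces, as in Luttinger surgery. The plan of fixing the Euler characteristic first and then removing homology by such surgeries is borrowed from the four-dimensional work of Fintushel, Park and Stern \cite{FPS07}. The new points are the use of a free involution to separate the homology to be kept from the homology to be removed, and a sum of a torus bundle with a genus two bundle in which the unwanted classes of one cancel those of the other.

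The paper is arranged as follows. Section \ref{S:don} provides the hypersurfaces. In Section \ref{S:zero} we prove Theorem A, and in Section \ref{S:gen} the first half of Theorem B. In Section \ref{S:ex} we blow up, to finish the proof and to give examples. Homology has rational coefficients, and $m=n-1\geq3$ throughout.

\section{Donaldson Hypersurfaces}\label{S:don}

Let $(N,\omega)$ be symplectic, with a compatible $J$, associated metric $g$, and a Hermitian line bundle $\mathcal L$ of curvature $-i\omega$. Sections of $\mathcal L^k$ are measured in the metric $g_k=kg$. A sequence $s_k$ is {\it asymptotically holomorphic} if it is bounded in $C^2$ and $\delbar s_k=O(k^{-1/2})$ in $C^1$. It is {\it uniformly transverse} if, for some $\eta>0$, the derivative $\nabla s_k$ has a right inverse of norm at most $1/\eta$ wherever $|s_k|<\eta$. We use the following facts, valid for large $k$.

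\begin{enumerate}
\item[(D1)] An asymptotically holomorphic sequence can be made uniformly transverse, on a compact set and after restriction to finitely many compact submanifolds, by an arbitrarily $C^1$-small asymptotically holomorphic perturbation \cite{Do96,Au97,Mo19}. The perturbation is a sum of localized sections, so $N$ need not be closed.
\item[(D2)] If $N^{2m+2}$ is closed, the zero set $\Sigma$ is symplectic and $(N,\Sigma)$ is $m$-connected \cite{Do96}. Up to a symplectic isotopy of $N$, it depends only on $k$ \cite{Au97}. By adjunction, $(-1)^m\chi(\Sigma)\to\infty$.
\item[(D3)] $\Sigma$ is a fibre of a Lefschetz pencil \cite{Do99}. Its vanishing cycles are Lagrangian spheres in $\Sigma$, and any two of them are related, up to isotopy, by a symplectomorphism of $\Sigma$ (Amor\'os, Mu\~noz and Presas \cite{AMP04}).
\item[(D4)] For any covering $\hat N\to N$, the lifted vanishing spheres span the kernel of $H_m(\hat\Sigma)\to H_m(\hat N)$.
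\end{enumerate}

The last fact is the classical argument of \cite{La81}. The quotient of $H_{m+1}(\hat N,\hat\Sigma)$ by the thimbles injects into $H_{m-1}(\hat\Sigma,\hat B)$, where $B$ is the base locus, and this group vanishes by the Lefschetz theorem of \cite{Au97}.

A closed $2$-form on $M-p$ is {\it conical at $p$} if a punctured ball about $p$ is $((0,2)\times S^{2q-1},d(\rho\alpha))$, with $\alpha$ a contact form. We first check that a hypersurface can avoid such a point.

\begin{lemma}\label{L:cone}
Let $M^{2q}$ be closed, $q\geq3$, and let $\omega$ be symplectic on $M-p$ and conical at $p$, with $[\omega/2\pi]$ integral. There is a closed symplectic hypersurface $N\subset M-p$, dual to a multiple of $[\omega]$, such that $(M,N)$ is $(q-1)$-connected. If $F\subset M$ is a closed symplectic submanifold disjoint from the cone, we may take $N\cap F$ to be a Donaldson hypersurface of $F$.
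\end{lemma}

\begin{proof}
Choose $J$ so that $F$ is complex and, on the cone, $J$ preserves $\xi=\ker\alpha$ and sends $\rho\partial_\rho$ to the Reeb field. Then $d\rho+i\rho\alpha$ has type $(1,0)$. Trivialize $\mathcal L$ over the cone so that $\nabla=d-i\rho\alpha$. The section $e=\exp(-k(\rho-1))$ of $\mathcal L^k$ satisfies
$$\nabla e=-k(d\rho+i\rho\alpha)\,e .$$
So $e$ is holomorphic, $\nabla e|_\xi=0$, and $|\nabla e|$ is comparable to $\sqrt k\,|e|$ for $\rho\geq1/2$. Cut $e$ off in $\rho\geq3/2$, where it is exponentially small.

By (D1) there are asymptotically holomorphic sections $\tau$, vanishing on $\{\rho\leq1/2\}$, which are uniformly transverse outside $\{\rho<2/3\}$, along $F$, and along $Y=\{\rho=1\}$. Since $\xi$ has real codimension one in $TY$, the last condition bounds $\nabla\tau|_\xi$ from below at the points of $Y$ where $\tau$ is small. Put $s=\tau+e$, so that $\delbar s=O(k^{-1/2})$ in $C^1$.

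We claim that, for some $\eta>0$, $|s|<\eta$ implies $|\nabla s|>\eta$. If $|s|<\eta$ then $e$ is bounded, so the point is outside $\{\rho<2/3\}$. Let $C\geq1$ bound $|\nabla\tau|$. If $|\nabla e|\geq2C$ the claim is clear. Otherwise $e=O(k^{-1/2})$, so $|\tau|<2\eta$ and the point is outside $\{\rho\leq1\}$. If $\rho\leq1+k^{-2/3}$, its $g_k$-distance to $Y$ tends to zero, and $\nabla s|_\xi=\nabla\tau|_\xi$ is bounded from below. At the remaining points $e$ and $\nabla e$ tend to zero, and the transversality of $\tau$ applies. This proves the claim. Hence $N=s^{-1}(0)$ is a closed symplectic hypersurface.

Let $\varphi=\log|s|^2$. On $\{\rho\leq1/2\}$ it has no critical points and increases towards $p$. At a critical point, $|\partial s|=|\delbar s|=O(k^{-1/2})$, so $|s|\geq\eta$, and
$$-d(d\varphi\circ J)=-2k\omega-4\,\mathrm{Im}\,d(\delbar s/s)=-2k\omega+O(k^{-1/2}).$$
The Hessian therefore has negative trace on each complex line. After a small perturbation, $\varphi$ is a Morse function with all indices at least $q$. So $M$ is obtained from $N$ by attaching cells of dimension at least $q$, the last of which is the ball about $p$.
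\end{proof}

\begin{proposition}\label{P:amb}
Let $K$ be a finite connected complex and let $Z$ be $\C P^q$ or $\C P^{q-1}\times S^2$, with $q$ large. There are a closed symplectic manifold $N^{2m+2}$ and an $(m+1)$-connected map $N\to K\vee Z$ such that $[\omega/2\pi]$ is integral, and $[\omega]$ and $c_1(N)$ are pulled back from $Z$. If $Z=\C P^{q-1}\times S^2$, then $N$ contains a closed simply connected symplectic hypersurface $F_N$ with trivial normal bundle.
\end{proposition}

\begin{proof}
Let $M$ be the boundary of a regular neighbourhood of $K$ in $\R^{2q+1}$. The map $M\to K$ is highly connected, and $M$ is parallelizable off a point. Eliashberg and Murphy \cite[Theorem 1.7, Corollary 1.9]{EM23} construct a form on $M\#Z$ which is symplectic away from one conical point. It agrees with the form of $Z$ outside the ball used for the connected sum, its class comes from $Z$, and on the summand $M$ it is homotopic to any given almost complex structure. We use one with trivial tangent bundle.

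Apply Lemma \ref{L:cone}, and then take Donaldson hypersurfaces until the dimension is $2m+2$. In the second case, start with $F=\C P^{q-1}\times pt$ and use (D1) to cut it in a Donaldson hypersurface at each step. The result is $F_N$.
\end{proof}

We shall use the following complexes. Let $\mathcal S$ be a wedge of spheres, with $a_j+\beta_j$ of them in dimension $j$, for $1\leq j<m$. Let the symmetric group $\mathfrak S_3$ act through its sign, reflecting $\beta_j$ of the $j$-spheres and fixing the others. Define $K(a,\beta)$ to be a finite $(m+1)$-skeleton of $E\mathfrak S_3\times_{\mathfrak S_3}\mathcal S$.

The sign defines a double cover. In degrees up to $m$ this cover has the homology of $\mathcal S$, so the $\pm1$-eigenspaces of the deck involution in degree $j$ have dimensions $a_j$ and $\beta_j$. The group $\pi_1(\mathcal S)\rtimes\mathfrak S_3$ has a unique subgroup of order $3$, and the sign is the conjugation action on it. Hence {\it every automorphism of the fundamental group preserves the double cover}.

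\section{Dehn Twists and Zero Euler Characteristic}\label{S:zero}

The Dehn twist about a Lagrangian $m$-sphere of class $\delta$ is a compactly supported symplectomorphism \cite{Se03}. It acts on $H_m$ by $\tau_\delta(z)=z\pm\langle z,\delta\rangle\delta$, and trivially in other degrees. Call a set $\Delta$ of such classes {\it connected} if any two are joined by a chain in $\Delta$ whose consecutive terms pair nontrivially.

\begin{lemma}\label{L:lin}
Let $H$ be a finite-dimensional space with a nondegenerate symmetric or skew form. Let $\Delta\subset H$ be connected, with the $\tau_\delta$ isometries, and let $G$ be the group they generate. Let $I,I'\subset H$ be subspaces.
\begin{enumerate}
\item If neither $I\cap I'$ nor $(I+I')^\perp$ is orthogonal to $\Delta$, there is $g\in G$ with $\dim(I\cap gI')=\dim(I\cap I')-1$.
\item There is $g\in G$ with
$$\dim(I+gI')\geq\min(\dim I+\dim I',\dim H)-\dim\Delta^\perp.$$
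\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in I\cap I'$ and $y\in(I+I')^\perp$, neither orthogonal to $\Delta$. Let $\gamma_0,\dots,\gamma_l$ be a shortest chain in $G\Delta$ with $\langle x,\gamma_0\rangle\neq0$ and $\langle y,\gamma_l\rangle\neq0$. Suppose $l\geq1$. By minimality $\langle x,\gamma_1\rangle=\langle y,\gamma_0\rangle=0$, and $\langle\gamma_0,\gamma_2\rangle=0$ if $l\geq2$. Then $\tau_{\gamma_0}\gamma_1,\gamma_2,\dots,\gamma_l$ is a shorter such chain. So $l=0$, and some $\delta\in G\Delta$ pairs nontrivially with both $x$ and $y$.

If $z\in I'$ and $\tau_\delta z\in I$, pairing with $y$ gives $\langle z,\delta\rangle=0$. Hence $I\cap\tau_\delta I'=I\cap I'\cap\delta^\perp$, which proves (1).

For (2), choose $g$ minimizing $\dim(I\cap gI')$. By (1), one of $I\cap gI'$ and $(I+gI')^\perp$ lies in $\Delta^\perp$.
\end{proof}

We call a polynomial $A=\sum_{j=0}^{2m}A_jt^j$ {\it symmetric} if $A_j=A_{2m-j}$.

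\begin{proposition}\label{P:two}
Let $A$ and $B$ be symmetric polynomials with nonnegative integer coefficients. Suppose that $A_0=1$, $B_0=0$, $A(-1)=B(-1)$, and $A_j,B_j\geq1$ for even $j$ with $0<j<2m$. There is a closed symplectic $2m$-manifold $\tS$ with free symplectic involutions $\sigma_0,\sigma_1$ whose eigenspaces $H_i^\pm\subset H^*(\tS)$ satisfy
$$\dim(H^+_0\cap H_1^+)^j=A_j,\qquad\dim(H^-_0\cap H_1^-)^j=B_j .$$
\end{proposition}

\begin{proof}
For $1\leq j<m$ put $(a_j,\beta_j)=(A_j,B_j)$ if $j$ is odd, and $(a_j,\beta_j)=(A_j-1,B_j-1)$ if $j$ is even. Take $N$ from Proposition \ref{P:amb}, with $K=K(a,\beta)$ and $Z=\C P^q$. Let $\Sigma\subset N$ be a Donaldson hypersurface of large degree, and let $\tS\subset\tilde N$ be the double covers, with involution $\sigma$. We take $\sigma_0=\sigma$ and $\sigma_1=g\sigma g^{-1}$, where $g$ is a product of Dehn twists of $\tS$.

The double cover of $K\vee Z$ contains two copies of $\C P^q$, with generators $h_1,h_2$ exchanged by $\sigma$. So the required equalities hold for $j<m$ by (D2), and for $j>m$ by duality, whatever $g$ is.

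Let $V$ be the kernel of $H_m(\tS)\to H_m(\tilde N)$. If $m$ is odd, $V=H_m(\tS)$. If $m$ is even, $V$ is the annihilator of $h_1^{m/2}$ and $h_2^{m/2}$. These classes span a nondegenerate plane, because $h_1h_2=0$ and $h_1+h_2$ is a symplectic class. The plane contributes one dimension to each eigenspace. In both cases $V$ is nondegenerate and contains the class of every Lagrangian sphere.

The Lefschetz number of $\sigma$ is zero and $A(-1)=B(-1)$, so
$$\dim V^+-\dim V^-=A_m-B_m .$$
Both dimensions tend to infinity with the degree. Put $I^\pm=V^\pm\cap gV^\pm$. Since $(V^++gV^+)^\perp=I^-$, the difference $\dim I^+-\dim I^-$ does not depend on $g$. Starting from $g=1$, it is therefore enough to show that $\dim I^+$ can be lowered by exactly one whenever $I^+$ and $I^-$ are both nonzero.

Divide the nonzero classes of Lagrangian spheres in $\tS$ into connected components. By (D4), their spans $V_i$ form an orthogonal direct sum decomposition of $V$, and each component contains a lifted vanishing sphere. Symplectomorphisms permute the $V_i$, and Dehn twists preserve each of them.

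Call the spaces $U=V_i+\sigma V_i$ {\it blocks}. Every symplectomorphism of $\Sigma$ preserves the double cover, so it lifts to one of $\tS$ commuting with $\sigma$. By (D3) these lifts permute the blocks transitively. Now $I^\pm$ is the sum of its intersections with the blocks, and
$$\dim(I^+\cap U)-\dim(I^-\cap U)=\dim U^+-\dim U^-$$
is the same for all blocks. So if $I^+$ and $I^-$ are both nonzero, some block $V_i+\sigma V_i$ meets both nontrivially. A nonzero eigenvector of $\sigma$ in this block is not orthogonal to $V_i$. Lemma \ref{L:lin}(1), applied to $V^+$ and $gV^+$, finishes the proof.
\end{proof}

Given such involutions, let the infinite dihedral group act on $\tS\times\R\times S^1$ by
$$(p,y,x)\mapsto(\sigma_0p,-y,-x),\qquad(p,y,x)\mapsto(\sigma_1p,2-y,-x).$$
The action is free, proper and cocompact, and it preserves $\omega+dx\wedge dy$. The quotient $X$ is a closed symplectic $2n$-manifold.

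\begin{lemma}\label{L:poly}
The Poincar\'e polynomial of $X$ is $(1+t^2)A+2tB$.
\end{lemma}

\begin{proof}
The hypersurface $\tS\times S^1$ at $y=1/2$ cuts $X$ into two pieces, with cohomologies $H_i^+\oplus H_i^-dx$. The Mayer--Vietoris map to $H^*(\tS\times S^1)$ has kernel with Poincar\'e polynomial $A+tB$. The space $H^*(\tS)/(H_0^\pm+H_1^\pm)$ is Poincar\'e dual to $H_0^\mp\cap H_1^\mp$, so the cokernel has polynomial $B+tA$. The total is $A+tB+t(B+tA)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The polynomial $b=\sum b_jt^j$ is palindromic of even degree and vanishes at $-1$. So $b=(1+t)^2Q$, with $Q$ symmetric and integral. Choose a symmetric $A\equiv Q \pmod 2$ with $A_0=1$ and $A_1=b_1$, and such that, for $2\leq j\leq m$, we have $A_j\in\{1,2\}$ if $j$ is even and $A_j\in\{0,1\}$ if $j$ is odd.

Then $b=(1+t^2)A+2tB$, where $B$ is symmetric and integral, $B_0=0$ and $A(-1)=B(-1)$. For $2\leq j\leq n$, the even number
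$$2B_{j-1}=b_j-A_j-A_{j-2}$$
is at least $-1$ if $j$ is even and at least $1$ if $j$ is odd. So Proposition \ref{P:two} and Lemma \ref{L:poly} apply.
\end{proof}

\section{Nonzero Euler Characteristic}\label{S:gen}

Before twisting, the manifold of Section \ref{S:zero} is a torus bundle over $\Sigma$, which forces $\chi=0$. We now join such a bundle to a bundle with fibres of genus two, and twist about spheres that pass from one to the other. The junction has homology that we do not control. We make it negligible by passing to large covers.

Fix nonnegative integers $\beta_1,\dots,\beta_{m-1}$, and put
$$\beta_0=0,\qquad d=2\sum_{j<m}(-1)^{m-j}\beta_j .$$
Take $N\supset F_N$ from Proposition \ref{P:amb}, with $K=K(0,\beta)\vee T^2$ and $Z=\C P^{q-1}\times S^2$. The maximal free abelian quotient of $\pi_1(N)$ is $\pi_1(T^2)=\Z^2$.

\subsection{A Grid of Lagrangian Spheres}
A {\it port} in a symplectic $2m$-manifold is a triple $(F,D,S)$, where
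\begin{itemize}
\item $F$ is a closed simply connected symplectic hypersurface with trivial normal bundle;
\item $D$ is a Lagrangian disc meeting $F$ cleanly along $D\cap F=\partial D$;
\item $S$ is a Lagrangian sphere disjoint from $F$, with $D\cdot S=\pm1$.
\end{itemize}

There is a symplectic neighbourhood $F\times D^2(\varepsilon)$ in which $D$ is $\partial D\times[0,\varepsilon)$. Indeed, along $\partial D$ the tangent space of $D$ is the sum of $T\partial D$ and a line in the symplectic normal bundle of $F$. So this holds to first order in a suitable trivialization, and a Hamiltonian isotopy fixing $F$ removes the higher order terms.

Consequently, in the symplectic sum \cite{Go95} along two disjoint copies of a port, the two discs join to form a Lagrangian sphere. It has intersection number $\pm1$ with both copies of $S$.

\begin{lemma}\label{L:grid}
A Donaldson hypersurface $\Sigma\subset N$ of large degree contains a port $(F,D,S)$ and a finite family $\Gamma\ni S$ of Lagrangian spheres, disjoint from $F$ and null-homotopic in $N$, whose lifts to the $\Z^2$-cover form a connected family.
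\end{lemma}

\begin{proof}
Near a point $o\in F_N$ choose complex Darboux coordinates $z_1,\dots,z_{m+1}$ in which $F_N=\{z_3=z_1^2+z_2^2\}$. By the $h$-principle for subcritical isotropic embeddings \cite{Gr86}, a small disc in the real $(z_1,z_2)$-plane extends to an isotropic torus $\T\subset N$ in the homotopy class of $T^2\subset K$. We may assume that, away from $o$, it meets $F_N$ transversely in finitely many points.

Choose $J$ standard near $o$ and such that $F_N$ is complex. Since $c_1(N)$ vanishes on $\T$, the coordinates extend to a neighbourhood of $\T$, with $z_1,z_2\in\C/2\pi\Z$, so that $\T$ is the real $(z_1,z_2)$-torus and $\delbar z_j=0$ along $\T$. Put $w=\ell z$, where $\ell=\lfloor\lambda\sqrt k\rfloor$, and
$$f=(w_3+2)^2+\sum_{j\geq4}w_j^2-\cos w_1-\cos w_2+\kappa ,$$
with $\kappa>0$ small and fixed.

Consider the model hypersurface $\{f=0\}$, with the constant K\"ahler form given by $\omega$ at any point of $\T$. Its real locus consists of one Lagrangian sphere around each minimum of $f$. Each real saddle point with critical value $\kappa$ has a small Lagrangian vanishing sphere, which has intersection number $\pm1$ with the two adjacent real spheres (compare \cite{AC75}). So these spheres are arranged like the vertices and edges of a square grid. They all lie in $\mathrm{Re}\,w_3<-1/2$.

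At $o$ the hypersurface $F_N$ converges to $\{w_3=0\}$. There the set
$$D=\{f=0,\ \ w_3\in[-2,0],\ \ w_j\in i\R\text{ for }j\neq3\}$$
is a Lagrangian disc with boundary on $\{w_3=0\}$. It meets the real sphere $S$ around the minimum at $w_1=w_2=0$ transversely in one point.

By \cite{AGM01} there are asymptotically holomorphic sections $\gamma_k$ that are bounded from below on $\T$ and have Gaussian decay away from it. For $\lambda$ large, they are bounded from below near all the spheres and the disc. The decay dominates the growth of $f$, so $f\gamma_k$, cut off away from $\T$, is asymptotically holomorphic. Perturb it slightly by (D1), so that it becomes uniformly transverse on $N$ and on $F_N$. Let $\Sigma$ be the zero set and $F=\Sigma\cap F_N$, which is simply connected by (D2).

Near each sphere $\Sigma$ is $C^1$-close to the model, and near $D$ so is the pair $(\Sigma,F)$. The models form a compact family and $H^2(S^m)=0$. So Moser's argument gives nearby Lagrangian spheres in $\Sigma$, and a nearby Lagrangian disc with boundary on $F$, with the same intersection numbers.

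The spheres in a fixed neighbourhood of $o$ miss $F$, since on them $\mathrm{Re}\,z_3<-1/(2\ell)$ while $\mathrm{Re}(z_1^2+z_2^2)\geq-O(\ell^{-2})$. Any other sphere meeting $F$ is at bounded $g_k$-distance from a transverse point of $\T\cap F_N$. Removing a bounded square of the grid around each such point leaves the required family $\Gamma$.
\end{proof}

\subsection{Passing to Covers}
Write $b_j^\pm$ for the dimensions of the eigenspaces of an involution on $H_j$. In the next statement, $x\approx y$ means that $|x-y|\leq Cr^2$ for all large $r$, where $C$ {\it depends only on $m$}. ``Bounded'' means bounded independently of $r$.

\begin{proposition}\label{P:cov}
There are arbitrarily large numbers $v$ with the following property. For each large even $r$ there is a closed connected symplectic $2m$-manifold $M_r$ with a free symplectic involution $\sigma$ such that:
\begin{enumerate}
\item $b_j^+\approx0$ and $b_j^-\approx\beta_jr^2$ for $j<m$, while $b_m^+\approx vr^2$ and $b_m^-\approx(v-d)r^2$;
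\item $M_r$ contains a port $(F,D,S)$, with $(F,D)$ independent of $r$ and disjoint from $\sigma F$;
\item $S$ belongs to a connected family of Lagrangian spheres in $M_r^\circ=M_r-(F\cup\sigma F)$ whose span in $H_m(M_r)$ has codimension $\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\Sigma$ as in Lemma \ref{L:grid} and put $v=(-1)^m\chi(\Sigma)$. By (D2), the facts (D3) and (D4) hold for it. Let $\Sigma_r$ be its cover with group $\Z/2\times(\Z/r)^2$, and let $\sigma$ generate the first factor.

The $(\Z/r)^2$-cover of $K\vee Z$ is a torus with $r^2$ copies of $K(0,\beta)\vee Z$ attached. This gives (1) for $\Sigma_r$ in degrees $j<m$. Degree $m$ follows, since both eigenspaces have Euler characteristic $r^2\chi(\Sigma)$. In the same way, (D4) shows that the lifted vanishing spheres span a subspace of codimension $\approx0$ in $H_m(\Sigma_r)$.

In the $\Z^2$-cover, the spheres of the grid are combinations of lifted vanishing spheres, by (D4). So some lifted vanishing sphere pairs nontrivially with a sphere of the grid. Every symplectomorphism of $\Sigma$ lifts to this cover. By (D3), there are therefore finitely many symplectomorphisms $\phi_i$ such that every lifted vanishing sphere pairs nontrivially with a lift of a sphere in some $\phi_i(\Gamma)$.

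The same then holds in the $(\Z/2\times\Z^2)$-cover. There the lifts of the $\phi_i(\Gamma)$ form finitely many connected doubly periodic grids $\Gamma_1,\dots,\Gamma_p$. Each comes with a doubly periodic set of copies of the port, whose hypersurfaces it avoids, together with their images under $\sigma$.

Choose $2p-1$ of these ports, with projections to the $\Z^2$-cover far apart: one on $\Gamma_i$ and one on $\Gamma_{i+1}$ for each $i<p$, and one more on $\Gamma_1$. Discard the finitely many spheres that meet the hypersurfaces of these ports or their images under $\sigma$. A connected doubly periodic grid has one end. So each $\Gamma_i$ keeps a connected part with finite complement. Since the ports are far apart, this part contains the spheres $S$ of the ports chosen on $\Gamma_i$. All but finitely many lifted vanishing spheres are still attached to one of these parts.

For large even $r$, the same is true in $\Sigma_r$, with a bounded number of exceptions. Form the symplectic sum of $\Sigma_r$ with itself along the $p-1$ pairs of ports and along their images under $\sigma$. Call the result $M_r$. The spheres made from the discs connect all the grids, and the last port is left over. The sums change homology by a bounded amount, so (1)--(3) hold.
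\end{proof}

\subsection{The Twisted Sum}
In $(\R/\Z)^4$, with the form $dx\wedge dy+du\wedge dw$, consider the symplectic tori
$$T=\{u=w=1/2\},\qquad T_1=\{u=x,\ w=0\},\qquad T_2=\{u=0,\ w=-y\}.$$
The last two miss $T$, and they meet each other once, positively, at the origin. Smooth this double point and blow up two nearby points of the resulting surface. We get a symplectic $4$-manifold $W$ containing $T$ and a disjoint symplectic surface $R$ of genus two, both of square zero.

The level $y=1/2$ meets $T$ in a circle $\alpha$, and it meets $T_2$ in a nonseparating circle $\alpha_2\subset R$. Choose a circle $\alpha_1\subset R$ disjoint from $\alpha_2$ and homologically independent of it. Choose area preserving involutions $\iota$ of $T$ and $R$, acting by $-1$ on $H_1$, such that these circles and their images are all disjoint. The circles and their images cut $T$ into two annuli, and $R$ into two annuli and a four-holed sphere $R_0$. Each of these five regions is $\iota$-invariant.

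For large even $r$ and $s$ put
$$P=(M_r\times R)/(\sigma,\iota),\qquad P'=(M_s\times T)/(\sigma,\iota).$$
They contain $F\times R$ and $F\times T$ respectively. Let $Y$ be the symplectic sum of $P$, $F\times W$ and $P'$ along these two hypersurfaces.

The manifold $Y$ contains two disjoint real hypersurfaces of the form $\Omega\times S^1$, on which the symplectic form is pulled back from $\Omega$. The first is $M_r^\circ\times\alpha_1$. We write $\Omega_1=M_r^\circ$.

For the second, let $\mathcal D$ be a disc in the $(u,w)$-torus that contains the segment $[0,1/2]\times\{1/2\}$ and misses $\{w=0\}$. The hypersurface $\{y=1/2,\ (u,w)\in\mathcal D\}\subset W$ has the $x$-circles as characteristics, and it meets $R$ in $\alpha_2$ and $T$ in $\alpha$. We perform the sums using the given product structure near $T$, and one near $R$ which along $\alpha_2$ is given by
$$dx\wedge dy+du\wedge dw=d(x-u)\wedge dy+du\wedge d(w+y).$$
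This framing extends over $R$ because $\alpha_2$ is nonseparating. The product of our hypersurface with $F$ then joins $M_r^\circ\times\alpha_2$ to $M_s^\circ\times\alpha$. The result is $\Omega_2\times S^1$, where $\Omega_2$ is the symplectic sum of $M_r^\circ$, $F\times\mathcal D$ and $M_s^\circ$.

The discs of the two ports, joined by the product of $\partial D$ with the segment, form a Lagrangian sphere in $\Omega_2$. It connects the two families of Proposition \ref{P:cov}(3).

Let $g_i$ be a product of Dehn twists of $\Omega_i$ and their inverses. Cut $Y$ along $\Omega_i\times S^1$ and reglue by $g_i\times\mathrm{id}$, for $i=1,2$. These maps have compact support and preserve the restricted forms, so the result is a closed connected symplectic $2n$-manifold $X$.

From now on, $\approx$ and $\gtrsim$ allow errors of at most $C(r^2+s^2)$, with $C$ depending only on $m$. Put $\Lambda=4r^2+2s^2$.

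\begin{lemma}\label{L:count}
Suppose that $v>d$ and $2vr^2-d\Lambda\gtrsim0$. Then $g_1$ and $g_2$ can be chosen so that
$$b_{j+1}(X)\approx\beta_j\Lambda\quad(0\leq j<m),\qquad b_{m+1}(X)\approx2vr^2-d\Lambda .$$
\end{lemma}

\begin{proof}
Since $F\times W$ is fixed, $H_*(Y)$ agrees with $H_*(P)\oplus H_*(P')$ up to spaces of bounded dimension. By the K\"unneth formula, $b_{j+1}(Y)\approx\beta_j\Lambda$ for $j<m-1$, and
\begin{equation}\label{E:Y}
b_m(Y)\approx\beta_{m-1}\Lambda+v(r^2+s^2),\qquad b_{m+1}(Y)\approx(v-d)\Lambda .
\end{equation}
The term $v(r^2+s^2)$ comes from the invariant classes in $H_m(M_r)$ and $H_m(M_s)$. So the map $H_m(\Omega_2)\to H_m(Y)$ has rank $\approx v(r^2+s^2)$.

Perform the twists one at a time, on parallel copies of the hypersurfaces. Then $X$ and $Y$ agree outside sets $U_X$ and $U_Y$, which are unions of tubular neighbourhoods of copies of $S^m\times S^1$. These submanifolds have codimension $m+1$. Hence $b_j(X)=b_j(Y)$ for $j<m$. Also $\chi(X)=\chi(Y)$. Since $H_{m-1}(S^m\times S^1)=0$, excision gives
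\begin{equation}\label{E:exc}
H_m(X)/H_m(U_X)\cong H_m(Y)/H_m(U_Y).
\end{equation}

Let $E:H_m(\Omega_2)\to H_m(X)$ be induced by a slice $\Omega_2\times pt$, pushed off the second family of hypersurfaces to the side of $R_0$. Moving a slice across a reglued hypersurface composes the induced map with a twist, and does not change its image. The slice $\Omega_1\times pt$ can be moved through $R_0$ from $\alpha_1$ to $\alpha_2$. It follows that the image of $E$ contains that of $H_m(U_X)$. So \eqref{E:Y} and \eqref{E:exc} give
\begin{equation}\label{E:bm}
b_m(X)\approx\beta_{m-1}\Lambda+\operatorname{rank}E .
\end{equation}

Next we find classes in the kernel of $E$. Let $H_r^-$ and $H_s^-$ be the anti-invariant parts of $H_m(M_r^\circ)$ and $H_m(M_s^\circ)$. If $p$ lies in one of the five regions of $R$ and $T$, the cycle $z\times p=\sigma z\times\iota p$ is homologous in $X$ to $\sigma z\times p$, because the region is connected and invariant. So anti-invariant classes vanish in $X$ on both sides of each family of hypersurfaces. With the appropriate convention for the direction of the regluing, $\ker E$ therefore contains $I+g_2I'$, where
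$$I=(H_r^-+g_1H_r^-)+H_s^-,\qquad I'=H_r^-+H_s^-,$$
regarded as subspaces of $H_m(\Omega_2)$.

The ends of $\Omega_1$ and $\Omega_2$, and the necks in $\Omega_2$, are copies of $F\times S^1$. So the radicals of the intersection forms have bounded dimension, and so do the kernel and cokernel of $H_m(M_r^\circ)\oplus H_m(M_s^\circ)\to H_m(\Omega_2)$. We apply Lemma \ref{L:lin}(2) modulo the radicals. In both $\Omega_1$ and $\Omega_2$ we have a connected family $\Delta$ with $\dim\Delta^\perp\approx0$. First choose $g_1$ with
$$\dim(H_r^-+g_1H_r^-)\gtrsim\min(2v-2d,\,2v-d)\,r^2 .$$
We have $b_m(\Omega_2)\approx(2v-d)(r^2+s^2)$. If $d\geq0$, then
$$\dim I+\dim I'-b_m(\Omega_2)\gtrsim vr^2-d(2r^2+s^2)\gtrsim0$$
by hypothesis. If $d<0$, the same difference is $\gtrsim(v-d)r^2-ds^2\geq0$. In both cases we can choose $g_2$ with $\dim(I+g_2I')\approx b_m(\Omega_2)$.

Thus $\operatorname{rank}E\approx0$, and \eqref{E:bm} gives $b_m(X)\approx\beta_{m-1}\Lambda$. Finally, duality and $\chi(X)=\chi(Y)$ give
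$$b_{m+1}(X)=b_{m+1}(Y)-2\bigl(b_m(Y)-b_m(X)\bigr)\approx2vr^2-d\Lambda.\qedhere$$
\end{proof}

It remains to choose the ratio of $r$ to $s$.

\begin{theorem}\label{T:half}
For $n\geq4$ there is a constant $C_n$ with the following property. Let $c\in\Z^n$ be nonnegative, with $c_1=0$ and $(-1)^n\chi(c)>0$. For arbitrarily large $\Lambda$ there is a closed connected symplectic $2n$-manifold $X$ with
$$|b_j(X)/\Lambda-c_j|\leq C_n\qquad(1\leq j\leq n).$$
\end{theorem}

\begin{proof}
Put $\beta_j=c_{j+1}$ for $j<m$, so that $d+c_n=(-1)^n\chi(c)>0$. Take $v>2(d+c_n)$ in Proposition \ref{P:cov}. For large even $r$, let $s$ be an even integer nearest to $r\sqrt{v/(d+c_n)-2}$. Then $2vr^2-d\Lambda=c_n\Lambda+O(r)$, and Lemma \ref{L:count} applies.
\end{proof}

The constant $C_n$ does not depend on $c$. Applying the theorem to large multiples of $c$ therefore shows that $c\in\mathcal B_n$. Since $\mathcal B_n$ is a closed cone, the first half of Theorem B follows.

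\section{Blowing up and Examples}\label{S:ex}

Blowing up a symplectic submanifold of codimension $2k$ adds its Poincar\'e polynomial, multiplied by $t^2+t^4+\dots+t^{2k-2}$, to that of the ambient manifold \cite{McD84}.

\begin{example}[Dimension eight]
Let $n=4$, and let $c_2,c_3,c_4$ be positive integers. Take $X$ and $\Lambda$ from Theorem \ref{T:half} for the vector $(0,c_2,0,c_4)$. The manifold $X$ contains a copy of the simply connected symplectic manifold $F$, so it has a spherical class of positive area. By Gromov's $h$-principle \cite{Gr86}, this class is represented by embedded symplectic surfaces of every genus.

Blowing up a surface of genus $c_3\Lambda/2$ adds $(0,1,c_3\Lambda,2)$ to $(b_1,b_2,b_3,b_4)$. Passing to large multiples of $c$ as before, we get $(0,c_2,c_3,c_4)\in\mathcal B_4$. This completes the proof of Theorem B.

In particular, if $\lambda_2b_2+\lambda_3b_3+\lambda_4b_4$ is bounded from below on closed symplectic $8$-manifolds, then all $\lambda_j\geq0$.
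\end{example}

\begin{example}[Even Betti numbers]
Let $n\geq4$, and prescribe any numbers $b_{2j}=b_{2n-2j}\geq4$, for $0<j<n$. They are the even Betti numbers of a closed symplectic $2n$-manifold.

Indeed, if the sum of the even Betti numbers is even, we can choose $b_1=0$ and the other odd Betti numbers at least $3$ so that $\chi=0$. Then Theorem A applies. If the sum is odd, then $n$ is even and $b_n$ is odd. In that case realize the numbers $b_{2j}-1$ in the same way, and blow up a point.
\end{example}

\begin{example}[Failure of the Lefschetz inequalities]
By Theorem A, for every $l\geq3$ there is a closed symplectic $8$-manifold with Betti numbers
$$1,\ 0,\ l,\ l+3,\ 4,\ l+3,\ l,\ 0,\ 1 .$$
Here the large value of $b_2$ is balanced by $b_3$. Theorem B shows that no such balance is needed. If $2\leq j\leq n$ and $j\equiv n \pmod 2$, the $j$th coordinate vector lies in $\mathcal B_n$. So $b_j$ can exceed the sum of all the other $b_i$, $1\leq i\leq n$, by any factor.
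\end{example}

\begin{thebibliography}{99}

\bibitem{AC75} N.~A'Campo. {\em Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}. Math. Ann., 213:1--32, 1975.

\bibitem{AMP04} J.~Amor\'os, V.~Mu\~noz and F.~Presas. {\em Generic behavior of asymptotically holomorphic Lefschetz pencils}. J. Symplectic Geom., 2:377--392, 2004.

\bibitem{Au97} D.~Auroux. {\em Asymptotically holomorphic families of symplectic submanifolds}. Geom. Funct. Anal., 7:971--995, 1997.

\bibitem{AGM01} D.~Auroux, D.~Gayet and J.-P. Mohsen. {\em Symplectic hypersurfaces in the complement of an isotropic submanifold}. Math. Ann., 321:739--754, 2001.

\bibitem{Ca07} G.~R. Cavalcanti. {\em The Lefschetz property, formality and blowing up in symplectic geometry}. Trans. Amer. Math. Soc., 359:333--348, 2007.

\bibitem{Do96} S.~K. Donaldson. {\em Symplectic submanifolds and almost-complex geometry}. J. Differential Geom., 44:666--705, 1996.

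\bibitem{Do99} S.~K. Donaldson. {\em Lefschetz pencils on symplectic manifolds}. J. Differential Geom., 53:205--236, 1999.

\bibitem{EM23} Y.~Eliashberg and E.~Murphy. {\em Making cobordisms symplectic}. J. Amer. Math. Soc., 36:1--29, 2023. arXiv:1504.06312.

\bibitem{FPS07} R.~Fintushel, B.~D. Park and R.~Stern. {\em Reverse engineering small 4-manifolds}. Algebr. Geom. Topol., 7:2103--2116, 2007.

\bibitem{Go95} R.~E. Gompf. {\em A new construction of symplectic manifolds}. Ann. of Math. (2), 142:527--595, 1995.

\bibitem{Gr86} M.~Gromov. {\em Partial Differential Relations}. Springer, 1986.

\bibitem{La81} K.~Lamotke. {\em The topology of complex projective varieties after S.~Lefschetz}. Topology, 20:15--51, 1981.

\bibitem{McD84} D.~McDuff. {\em Examples of simply-connected symplectic non-K\"ahlerian manifolds}. J. Differential Geom., 20:267--277, 1984.

\bibitem{Mi20} A.~Milivojevi\'c. {\em On the realization of symplectic algebras and rational homotopy types by closed symplectic manifolds}. arXiv:2011.02928.

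\bibitem{Mo19} J.-P. Mohsen. {\em Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}. Ann. Fac. Sci. Toulouse Math. (6), 28:655--706, 2019.

\bibitem{Sc15} S.~Schreieder. {\em On the construction problem for Hodge numbers}. Geom. Topol., 19:295--342, 2015.

\bibitem{Se03} P.~Seidel. {\em A long exact sequence for symplectic Floer cohomology}. Topology, 42:1003--1063, 2003.

\bibitem{Th76} W.~P. Thurston. {\em Some simple examples of symplectic manifolds}. Proc. Amer. Math. Soc., 55:467--468, 1976.

\end{thebibliography}

\end{document}
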